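# Mixed mock modularity throughout the Andrews–Bressoud family of partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann and Mahlburg showed that Schur's partitions without small parts are generated by a theta quotient times the universal mock theta function $g_3$. These partitions are one member of Bressoud's family $B_j(\alpha_1,\dots,\alpha_\lambda;d,k,r)$, lying just outside the range $r\ge\lambda$ of Bressoud's product formula. We evaluate the generating function for every $1\le r\le k$, for all $k,\lambda,j$ occurring in that formula, in terms of Appell functions of level $2k+j-\lambda$. We prove that it is modular exactly when $r\ge\lambda$, even if rational-function coefficients are allowed, and we determine the asymptotics of its coefficients.

## 1. Introduction

Fix integers $0<\alpha_1<\dots<\alpha_\lambda<d$ with $\alpha_i+\alpha_{\bar i}=d$, where $\bar i=\lambda+1-i$. Fix also
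$$j\in\{0,1\},\qquad k\ge2,\qquad k+j>\lambda .$$
For $1\le r\le k$, let $\mathcal P_r$ be the set of partitions $\pi_1\ge\pi_2\ge\cdots$ satisfying Bressoud's conditions [B]:

1. Every part is congruent to one of $0,\alpha_1,\dots,\alpha_\lambda$ modulo $d$, and only multiples of $d$ may be repeated.
2. $\pi_i-\pi_{i+k-1}\ge d$, with strict inequality if $d\mid\pi_i$.
3. At most $r-1$ parts are $\le d$.
4. (Only if $j=0$.) Whenever $\pi_i-\pi_{i+k-2}\le d$, with strict inequality if $d\nmid\pi_i$, we have
$$\lfloor\pi_i/d\rfloor+\dots+\lfloor\pi_{i+k-2}/d\rfloor\equiv r-1+V(\pi_i)\pmod 2.$$
Here $V(y)$ is the number of parts $\le y$ not divisible by $d$.

Let $B_r(n)$ count the partitions of $n$ in $\mathcal P_r$. Write $q^c=e^{2\pi\mathrm ic\tau}$ with $\operatorname{Im}\tau>0$, and put
$$\mathcal B_r=\sum_{n\ge0}B_r(n)q^{n/d},\qquad a_i=\frac{\alpha_i}d,\qquad u_i=q^{a_i},\qquad \Omega=\frac{(-u_1,\dots,-u_\lambda;q)_\infty}{(q;q)_\infty},$$
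$$M=2k+j-\lambda,\qquad h=\lfloor\lambda/2\rfloor,\qquad \epsilon=\lambda/2-h .$$
Set $\Theta_r=(q^{r-\lambda/2},q^{M-r+\lambda/2},q^M;q^M)_\infty$ if $r>\lambda/2$, and $\Theta_r=0$ otherwise.

### Previous results

**The range $r\ge\lambda$.** Bressoud [B] conjectured that $\mathcal B_r=\Omega\Theta_r$ for $\lambda\le r<k+j/2$. This range is nonempty exactly when $k+j>\lambda$. Schur's theorem is the case $(\lambda,k,r,j)=(2,2,2,1)$. Andrews [A3] had treated $d=\lambda+1$, $j=1$, and Kim and Yee [KY] treated $\lambda=2$, $j=1$. The conjecture was proved by Kim [K] for $j=1$ and by He, Ji and Zhao [HJZ] for $j=0$. Andrews also obtains products for $\lambda/2<r<\lambda$, but for smaller sets cut out by extra initial conditions.

**The range $r<\lambda$.** Answering a question of Andrews [A1], Bringmann and Mahlburg [BM, Theorems 1.1–1.3] treated $(\lambda,k,r,j)=(2,2,1,1)$. They proved
$$\mathcal B_1=\Omega\sum_{n\in\mathbb Z}\frac{(-1)^nq^{3n(n+1)/2}}{1+u_1q^n}=(-u_1,-u_2;q)_\infty\, g_3(-u_1;q).\tag{1}$$
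They deduced that $\mathcal B_1$ is mixed mock modular and that $B_1(n)\sim\frac13B_2(n)$. Later work gave an overpartition analogue involving $g_2$ [BLM, SS], double series [ABM], and further partition models for $g_2$ and $g_3$ [BB]. I know of no general result on $\mathcal B_r$ for $r<\lambda$.

### New results

Following [BM], we call a finite sum of products of modular and mock modular forms *mixed mock modular*, ignoring rational powers of $q$. Let $e_s$ denote the elementary symmetric polynomial of degree $s$.

**Theorem 1.** *For every $1\le r\le k$,*
$$\mathcal B_r=\Omega\Big(\Theta_r+\sum_{i=1}^{h}c_{r,i}A_i\Big),$$
*where*
$$A_i=\sum_{n\in\mathbb Z}\frac{(-1)^nq^{Mn(n+1)/2+\epsilon n}}{1+u_iq^n},\qquad 
c_{r,i}=(-u_i)^{1-h}\,\frac{e_{r-1}(u_l:l\ne i,\bar i)}{\prod_{l\ne i,\bar i}(1-u_l/u_i)} .$$
*Each $\Omega A_i$ is mixed mock modular. Hence so is $\mathcal B_r\prod_{i<l}(1-u_l/u_i)$, and for $\lambda=2$ so is $\mathcal B_r$ itself.*

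For $r\ge\lambda$ all the $c_{r,i}$ vanish, and we recover the theorems of Kim and He–Ji–Zhao, which we do not use. For $\lambda=2$ we get $\mathcal B_1=\Omega A_1$, which extends (1) from level $3$ to every level $M\ge3$.

As another example, consider partitions in which only multiples of $5$ repeat, $\pi_i-\pi_{i+3}\ge5$ with strict inequality if $5\mid\pi_i$, and at most one part is $\le5$. Their generating function in $z=q^{1/5}$ is
$$\frac{(-z;z)_\infty}{(1-z)^2(z^{10};z^{10})_\infty}\sum_{n\in\mathbb Z}(-1)^nz^{25n(n+1)/2}\Big(\frac{1-z+z^2}{1+z^{5n+2}}-\frac{z}{1+z^{5n+1}}\Big).$$

Sums of Appell functions can collapse to theta quotients. The next theorem shows that this never happens here, so Bressoud's hypothesis $r\ge\lambda$ is sharp for every choice of the other parameters.

Let $\mathcal M$ be the ring of finite sums $\sum R_lf_l$. Here each $R_l$ is a rational function of some $q^{1/N}$. Each $f_l$ is a weakly holomorphic modular form of some weight in $\frac12\mathbb Z$, on a finite-index subgroup of $\mathrm{SL}_2(\mathbb Z)$, with multiplier of finite order.

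**Theorem 2.** *$\mathcal B_r\in\mathcal M$ if and only if $r\ge\lambda$.*

**Theorem 3.** *Let $\lambda\ge2$ and $\gcd(d,\alpha_1,\dots,\alpha_\lambda)=1$. As $n\to\infty$,*
$$B_r(n)\sim L_r\,\frac{(\Gamma/d)^{1/4}}{2\sqrt\pi\,n^{3/4}}\,e^{2\sqrt{\Gamma n/d}},$$
*where*
$$\Gamma=\pi^2\Big(\frac{\lambda+2}{12}-\frac1{2M}\Big),\qquad 
L_r=\frac{2}{\sqrt M\,\big(2\cos\frac{\pi}{2M}\big)^{\lambda}}\sum_{s=0}^{r-1}\binom\lambda s\sin\frac{(r-s)\pi}M .$$

The gcd condition is only a normalization, since a common factor can be divided out of all parts. For $j=1$, the constant $\frac13$ of [BM] becomes
$$\lim_{n\to\infty}\frac{B_1(n)}{B_k(n)}=\frac{2\sin\frac\pi{2M}}{\big(2\cos\frac\pi{2M}\big)^{\lambda}}.$$

The main step is a closed system of $q$-difference equations for all the $\mathcal P_r$ at once. It is obtained by a tail exchange in the manner of Lindström and Gessel–Viennot [GV]. The solution (Theorem 7) is a truncation of the well-poised series of Andrews [A2] and of their even-modulus analogues [B, CLM].

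## 2. The recurrence

In Sections 2 and 3, $u_1,\dots,u_\lambda$ are independent variables. Write
$$E(z)=\prod_i(1+u_iz)=\sum_se_sz^s.$$
Give a part $md$ the weight $xq^m$ and a part $md+\alpha_i$ the weight $xu_iq^m$. Let $F_r(x)$ be the generating function of $\mathcal P_r$, with $\mathcal P_0=\varnothing$ and $F_0=0$. Thus $\mathcal B_r=F_r(1)$ when $u_i=q^{a_i}$.

Define $\kappa(n)=k-1$ if $j=0$ and $n$ is even, and $\kappa(n)=k$ otherwise. The hypothesis $k+j>\lambda$ says that
$$\kappa(n)\ge\lambda\quad\text{for all }n.\tag{2}$$

For $S\subseteq\{1,\dots,\lambda\}$ put $S(i)=|S\cap[1,i]|$. Write a partition satisfying condition 1 as $\pi=(S,b,\pi')$. Here $S=\{i:\alpha_i\text{ is a part}\}$, $b$ is the multiplicity of $d$, and $\pi'$ consists of the parts $>d$, each reduced by $d$.

**Lemma 4.** *Let $\pi=(S,b,\pi')$ and $\pi'=(T,b',\pi'')$. Put $p=|S|+b$ and $K=\kappa(r-p)$. Then $\pi\in\mathcal P_r$ if and only if $p<r$, $\pi'\in\mathcal P_{K-b}$, and*
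$$|S|-S(i)+b+T(i)<K\qquad(0\le i\le\lambda).\tag{3}$$

Note that $p<r\le k$ implies $p<K$, because $K=k-1$ forces $r-p\ge2$.

*Proof.* Let $S_m=\{i:md+\alpha_i\text{ is a part}\}$ and $s_m=|S_m|$, and let $b_m$ be the multiplicity of $md$. Put $\alpha_0=0$. For $m\ge0$, the *windows of rank $m$* are the intervals
$$(md+\alpha_i,\ (m+1)d+\alpha_i]\quad(0\le i\le\lambda),\qquad [(m+1)d,\ (m+2)d].$$
They contain $s_m-S_m(i)+b_{m+1}+S_{m+1}(i)$ and $b_{m+1}+s_{m+1}+b_{m+2}$ parts, respectively.

Two parts $y\ge y'$ lie in a common window exactly when $y-y'\le d$, with strict inequality if $d\nmid y$. So condition 2 says that each window contains at most $k-1$ parts. Condition 4 then concerns precisely the windows containing $k-1$ parts.

For such a window of the first kind, the sum of floors is $m(k-1)+b_{m+1}+S_{m+1}(i)$, and $V=s_0+\dots+s_m+S_{m+1}(i)$. For the second kind, the sum is $(m+1)(k-1)+b_{m+2}$, and $V=s_0+\dots+s_{m+1}$, while $b_{m+1}+s_{m+1}+b_{m+2}=k-1$. In both cases condition 4 says that
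$$\delta_m=r-1+m(k-1)+s_0+\dots+s_m+b_{m+1}$$
is even.

Let $k_m=k-1$ if $j=0$ and $\delta_m$ is odd, and $k_m=k$ otherwise. Conditions 2 and 4 together say that every window of rank $m$ has fewer than $k_m$ parts. With $r_0=r$ and $r_{m+1}=k_m-b_{m+1}$, conditions 2–4 therefore become
$$s_m+b_{m+1}<r_m,\qquad s_m-S_m(i)+b_{m+1}+S_{m+1}(i)<k_m\qquad(m\ge0,\ 0\le i\le\lambda).$$

For $j=0$ we have $k_m\equiv k+\delta_m \pmod 2$ for all $m$, which gives $r_m-s_m-b_{m+1}\equiv\delta_m+1\pmod2$. Hence $k_m=\kappa(r_m-s_m-b_{m+1})$ for both values of $j$. This description is invariant under $m\mapsto m+1$. Separating $m=0$ from $m\ge1$ proves the lemma. ∎

**Lemma 5.** *Let $K$ be a value of $\kappa$, let $0\le b\le p<K$, and put $g=K-p$. There is a bijection between*

* *the pairs $(S,\pi')$ with $|S|=p-b$ and $\pi'\in\mathcal P_{K-b}$ that violate (3), and*
* *all pairs $(S^*,\pi^*)$ with $|S^*|=K-b$ and $\pi^*\in\mathcal P_{p-b}$.*

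*If $\pi'=(T,b',\pi'')$, then $\pi^*=(T^*,b',\pi'')$, where $|T^*|=|T|-g$ and $S^*\uplus T^*=S\uplus T$ as multisets.*

*Proof.* The difference $T(i)-S(i)$ starts at $0$ and changes by at most $1$ at each step. So (3) fails exactly when it takes the value $g$. Let $i_0$ be the first index where it does. Obtain $S^*,T^*$ from $S,T$ by exchanging their elements $\le i_0$. Then $|S^*|=K-b$ and $|T^*|=|T|-g$.

The index $i_0$ is also the first at which $S^*(i)-T^*(i)=g$. So the exchange is a bijection onto the pairs $(S^*,T^*)$ with $|S^*|=K-b$ for which this difference attains $g$. If $\pi^*\in\mathcal P_{p-b}$, it attains $g$ automatically, since $|T^*|<p-b$ gives $|S^*|-|T^*|>g$.

It remains to show that $\pi'\in\mathcal P_{K-b}$ if and only if $\pi^*\in\mathcal P_{p-b}$. Put
$$n=K-b-|T|-b'=p-b-|T^*|-b',$$
and let $U$ be the first component of $\pi''$. By Lemma 4, both memberships require $n\ge1$ and $\pi''\in\mathcal P_{\kappa(n)-b'}$. Assume these. The remaining requirements are, respectively,
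$$|T|-T(i)+b'+U(i)<\kappa(n),\qquad |T^*|-T^*(i)+b'+U(i)<\kappa(n)\qquad(0\le i\le\lambda).$$
For $i\ge i_0$ they coincide. For $i<i_0$ both hold, as we now check. We have $T(i)=S^*(i)\ge K-b-(\lambda-i)$ and $U(i)\le i$. So the first left side is at most $\lambda-n$, which is less than $\kappa(n)$ by (2). The second left side is smaller still, because $|T^*|-T^*(i)=|T|-g-S(i)<|T|-T(i)$. ∎

**Proposition 6.** *For $1\le r\le k$, with $K=\kappa(r-p)$ inside the sum,*
$$F_r(x)=\sum_{0\le b\le p<r}x^pq^b\Big[e_{p-b}F_{K-b}(xq)-(xq)^{K-p}e_{K-b}F_{p-b}(xq)\Big].\tag{4}$$
*Together with $F_0=0$ and $F_1(0)=\dots=F_k(0)=1$, this determines the $F_r$ in $\mathbb Z[u_1,\dots,u_\lambda]((q))[[x]]$.*

*Proof.* The first term counts the triples of Lemma 4 with (3) ignored. By Lemma 5, the second term counts those violating (3). The factor $(xq)^{K-p}$ accounts for the $g$ parts lost in passing from $\pi'$ to $\pi^*$.

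Suppose two solutions first differ at $x^n$, where $n\ge1$, and let $\Delta_r$ be the differences of these coefficients. Only $p=0$ contributes at this order, so $\Delta_r=q^n\Delta_{\kappa(r)}$. A nonzero $\Delta_r$ of least $q$-order gives a contradiction. ∎

## 3. Solving the recurrence

Put $\nu=2-j$. For $n\ge0$ and $\ell\in\mathbb Z$, define
$$\gamma_n(x)=(-1)^nx^{(k+j-1)n}q^{kn^2+n+j\binom n2}\,\frac{(-x;q)_\infty^{1-j}\prod_{m=1}^nE(q^{-m})\prod_{m\ge n}E(xq^m)}{(q^\nu;q^\nu)_n\,(x^\nu q^{\nu n};q^\nu)_\infty},$$
$$H_\ell(x)=\sum_{n\ge0}\gamma_n(x)\big(q^{-n\ell}-x^\ell q^{n\ell}\big).$$
Clearly $H_0=0$ and $H_{-\ell}(x)=-x^{-\ell}H_\ell(x)$.

**Theorem 7.** *For $1\le r\le k$ and arbitrary $u_1,\dots,u_\lambda$,*
$$F_r(x)=G_r(x):=\sum_{s=0}^{r-1}x^se_sH_{r-s}(xq).$$

*Proof.* Introduce the untruncated sum
$$J_\ell(x)=\sum_{s=0}^\lambda x^se_sH_{\ell-s}(xq)=\sum_{n\ge0}\gamma_n(xq)\Big[q^{-n\ell}E(xq^n)-(xq^{n+1})^\ell E(q^{-n-1})\Big].$$
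The definition of $\gamma_n$ gives
$$(1-x^\nu q^{\nu n})\gamma_n(x)=(1+x)^{1-j}q^{-(k+j-1)n}E(xq^n)\gamma_n(xq),$$
$$(1-q^{\nu(n+1)})\gamma_{n+1}(x)=-(1+x)^{1-j}x^{k+j-1}q^{(k+1)(n+1)}E(q^{-n-1})\gamma_n(xq).$$
Substitute these into
$$H_\ell(x)-H_{\ell-\nu}(x)=\sum_{n\ge0}\gamma_n(x)\Big[q^{-n\ell}(1-q^{\nu n})+(xq^n)^{\ell-\nu}(1-x^\nu q^{\nu n})\Big],$$
shifting $n$ by one in the first term. The result is
$$H_\ell(x)-H_{\ell-\nu}(x)=x^{\ell-\nu}(1+x)^{1-j}J_{k+1-\ell}(x).\tag{5}$$
For $\ell=1$ this gives $H_1=J_k$; when $j=0$, use $H_{-1}=-x^{-1}H_1$. Induction in steps of $\nu$ now gives
$$H_\ell(x)=\sum_{b=0}^{\ell-1}x^bJ_{\kappa(\ell-b)-b}(x)\qquad(\ell\ge0).$$
Therefore, with $y=xq$ and $K=\kappa(r-p)$,
$$G_r(x)=\sum_{0\le b\le p<r}x^pq^be_{p-b}J_{K-b}(y).\tag{6}$$

The symmetry of $H_\ell$ also gives
$$J_{K-b}(y)=G_{K-b}(y)-y^{K-b}\sum_{m\ge1}q^{-m}e_{K-b+m}H_m(yq).$$
By (2), only $m\le b$ contributes. Insert this in (6), fix $p$, and change variables to $b'=b-m$ and $s=p-b$. The subtracted terms add up to
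$$\sum_{b'=0}^{p}x^pq^{b'}y^{K-p}e_{K-b'}\sum_{s<p-b'}y^se_sH_{p-b'-s}(yq)=\sum_{b'=0}^px^pq^{b'}y^{K-p}e_{K-b'}G_{p-b'}(y).$$
So the $G_r$ satisfy (4). Also $G_0=0$, and $G_r(0)=1$ for $r\ge1$. Proposition 6 finishes the proof. ∎

For numerical $u_i$ and $0<|q|<1$, we have $\gamma_n(xq)=O(C^n|q|^{Mn^2/2})$ locally uniformly in $|xq|<1$. The series $F_r(x)$ also converges there. So Theorem 7 holds analytically in that disc.

## 4. Proof of Theorem 1

From now on $u_i=q^{a_i}$. Put
$$\beta_i=a_i-\tfrac12,\qquad \zeta_i=q^{\beta_i},\qquad w_n=q^{n+1/2},\qquad P(w)=\prod_i(1+\zeta_iw)=\sum_s\sigma_sw^s.$$
Then $E(q^n)=P(w_n)$ and $e_s=q^{s/2}\sigma_s$. Since $\zeta_{\bar i}=\zeta_i^{-1}$, we have $P(1/w)=w^{-\lambda}P(w)$. Hence
$$\prod_{m=1}^nE(q^{-m})=q^{-\lambda n^2/2}\prod_{m=0}^{n-1}E(q^m),\qquad 
\gamma_n(q)=\Omega\,\frac{(-1)^nq^{Mn(n+1)/2+\lambda n/2}}{E(q^n)}.$$
Theorem 7 at $x=1$ gives
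$$\mathcal B_r=\Omega\sum_{n\ge0}(-1)^nq^{Mn(n+1)/2}R(w_n),\tag{7}$$
where
$$R(w)=q^{r/2-\lambda/4}\,\frac{w^{\lambda/2}N(w)}{P(w)},\qquad N(w)=\sum_{s<r}\sigma_s(w^{s-r}-w^{r-s}).$$
Because $w_{-n-1}=1/w_n$, we may also write
$$\mathcal B_r=\Omega\,\Sigma,\qquad \Sigma=\sum_{n\in\mathbb Z}(-1)^nq^{Mn(n+1)/2+(\lambda/2-r)n}\,\frac{\sum_{s<r}e_sq^{ns}}{E(q^n)}.\tag{8}$$

**Partial fractions.** The function $w^{-\epsilon}R(w)$ is rational, and $R(1/w)=-R(w)$. Its poles in $\mathbb C^\times$ are simple and lie among the points $-\zeta_i^{\pm1}$ with $i\le h$. (For odd $\lambda$, the zero of $P$ at $-1$ is cancelled by $N(-1)=0$.)

The quotient $N(w)/(w^{-1}-w)$ is the coefficient of $y^{r-1}$ in $P(y)/\big((1-wy)(1-y/w)\big)$. Thus
$$N(-1/\zeta_i)=(\zeta_i^{-1}-\zeta_i)\,e_{r-1}(\zeta_l:l\ne i,\bar i).$$
It follows that the value of $(1+\zeta_iw)w^{-\epsilon}R(w)$ at $w=-1/\zeta_i$ is
$$q^{r/2-\lambda/4}\,\frac{(-\zeta_i)^{1-h}e_{r-1}(\zeta_l:l\neq i,\bar i)}{\prod_{l\ne i,\bar i}(1-\zeta_l/\zeta_i)}=q^{-\epsilon/2}c_{r,i}.$$
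By antisymmetry,
$$R(w)=Q(w)+q^{-\epsilon/2}\sum_{i=1}^hc_{r,i}\Big(\frac{w^\epsilon}{1+\zeta_iw}-\frac{w^{-\epsilon}}{1+\zeta_i/w}\Big),\tag{9}$$
where $w^{-\epsilon}Q(w)$ is a Laurent polynomial and $Q(1/w)=-Q(w)$. So $Q$ is determined by its negative powers.

Put $c=r-\lambda/2$. As $w\to0$, we have $R(w)=q^{c/2}w^{-c}+O(1)$, and the sum in (9) is $O(1)$. Therefore $Q=q^{c/2}(w^{-c}-w^c)$ if $c>0$, and $Q=0$ otherwise.

Insert (9) in (7) and pair $n$ with $-n-1$. The term $Q$ contributes $\Theta_r$, by Jacobi's triple product identity. The $i$-th term contributes $c_{r,i}A_i$. This proves the formula.

**Mixed mock modularity.** Up to a power of $q$, $\Omega$ is a quotient of theta and eta functions of weight $-\frac12$, without zeros or poles in the upper half-plane. With $X=(-u_i)^M$, a finite geometric series gives
$$A_i=\sum_{m=0}^{M-1}(-u_i)^m\sum_{n\in\mathbb Z}\frac{(-1)^nq^{Mn(n+1)/2+(m+\epsilon)n}}{1-Xq^{Mn}} .$$
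If $m+\epsilon=0$, the inner sum is the classical theta quotient $(q^M;q^M)_\infty^2/(X,q^M/X;q^M)_\infty$. Otherwise, by the definition of Zwegers' function $\mu$, it equals
$$e^{-\pi\mathrm iz_1}\vartheta(z_2;M\tau)\,\mu(z_1,z_2;M\tau),\qquad z_1=Ma_i\tau+\tfrac M2,\quad z_2=(m+\epsilon)\tau .$$
Here $z_1,z_2$ are nonzero torsion points modulo $\mathbb ZM\tau+\mathbb Z$. At such points $\mu$ is a mock theta function of weight $\frac12$ [Zw, Chapter 1; Za]. This proves Theorem 1. ∎

The same Appell functions also govern larger bounds on the smallest part.

**Corollary 8.** *Let $\mathcal V$ be the $\mathbb Q(q^{1/d})$-span of $\Omega A_1,\dots,\Omega A_h$ and the products $\Omega\Theta_\ell$, $\ell\ge1$. Then $F_r(q^m)\in\mathcal V$ for all $m\ge0$. For $j=1$ this includes $F_k(q^m)$, which counts the partitions satisfying conditions 1 and 2 with all parts $>md$.*

*Proof.* The evaluation of $G_r(1)$ above is valid for every $r\ge1$. By triangularity, $H_\ell(q)\in\mathcal V$ for all $\ell$.

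Let $x=q^m$ with $m\ge1$, and suppose all $H_\ell(x)$ lie in $\mathcal V$. Consider the linear map $z^\ell\mapsto H_\ell(xq)$ on Laurent polynomials. It kills each $z^\ell+(xq/z)^\ell$, and hence all polynomials in $z+xq/z$. It sends $z^\ell E(x/z)$ to $J_\ell(x)$, which lies in $\mathcal V$ by (5).

Since $xu_iu_l\ne q$, the function $z+xq/z$ takes distinct values at the simple zeros $-xu_i$ of $E(x/z)$. By interpolation, every Laurent polynomial is a polynomial in $z+xq/z$ plus a multiple of $E(x/z)$. So all $H_\ell(xq)$ lie in $\mathcal V$. Induction and Theorem 7 finish the proof. ∎

## 5. Proof of Theorem 2

We show that for $r<\lambda$ the asymptotic expansion at $q=1$ diverges. This test for non-modularity goes back to Ramanujan's last letter, and the contour integral below follows Watson [W]. In Sections 5 and 6 we have $\lambda\ge2$, so $M>k$ and $M\ge3$.

**Lemma 9.** *Let $\operatorname{Re}t>0$. Let $\phi$ be holomorphic and $O(e^{C|v|})$ on the closed strip $\{v=ty+\mathrm i\theta: y\in\mathbb R,\ |\theta|\le\pi/M\}$. Then*
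$$\sum_{n\in\mathbb Z}(-1)^ne^{-\frac{Mt}2(n+\frac12)^2}\phi\big(t(n+\tfrac12)\big)=e^{-\frac{\pi^2}{2Mt}}\int_{\mathbb R}e^{-\frac{Mty^2}2}\,\frac{\phi(ty+\frac{\pi\mathrm i}M)-\phi(-ty-\frac{\pi\mathrm i}M)}{\mathrm i\,\big(1+e^{2\pi\mathrm iy-2\pi^2/(Mt)}\big)}\,dy .$$

*Proof.* Let $f(y)=e^{-Mty^2/2}(\phi(ty)-\phi(-ty))$ and $y_0=\pi\mathrm i/(Mt)$. The left side is $\frac12\sum_n(-1)^nf(n+\frac12)$. Apply the residue theorem to $f(y)/\cos\pi y$ between the lines $\mathbb R\pm y_0$. Since $f$ is odd, the left side equals
$$\frac1{2\mathrm i}\int_{\mathbb R+y_0}\frac{f(y)}{\cos\pi y}\,dy .$$
Now replace $y$ by $y+y_0$. ∎

For $r\ge\lambda$, Theorem 1 gives $\mathcal B_r\in\mathcal M$. Let $r<\lambda$. Since $\Omega^{-1}$ and $\Theta_r$ lie in $\mathcal M$, it suffices to show that
$$Y=q^{M/8}\sum_{i=1}^hc_{r,i}A_i\notin\mathcal M.$$
Put $q=e^{-t}$ with $t\to0^+$. We write $O(t^\infty)$ for an error that is $O(t^N)$ for every $N$.

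**Step 1: elements of $\mathcal M$.** At the cusp $0$, a modular form of weight $\omega$ has an expansion $t^{-\omega}\sum_{m\ge m_0}c_me^{-4\pi^2m/(Nt)}$. A rational function of $e^{-t/N}$ is meromorphic at $t=0$. Collect terms and take the first exponential with nonzero coefficient. This shows that every nonzero element of $\mathcal M$ has the form
$$e^{c/t}\big(\varphi(t)+O(t^\infty)\big),\tag{10}$$
where $c$ is real and $\varphi\ne0$ is a *convergent* Laurent series in $t^{1/2}$.

**Step 2: the expansion of $Y$.** Apply Lemma 9 to $\phi(v)=\chi(v+\beta_it)$, where $\chi(v)=e^{-\epsilon v}/(1+e^{-v})$. Discard the exponentially small term in the denominator. Replace $y$ by $-y$ in the second summand, and set $v=t(y+\beta_i)$. We get
$$q^{M/8+\epsilon a_i}A_i=e^{-\frac{\pi^2}{2Mt}}\Big(\frac{q^{M\beta_i^2/2}}{\mathrm it}\int_{\mathbb R}e^{-\frac{Mv^2}{2t}}e^{M\beta_iv}D(v)\,dv+O(t^\infty)\Big),$$
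where $D(v)=\chi(v+\pi\mathrm i/M)-\chi(v-\pi\mathrm i/M)$.

Only the even part of $e^{M\beta_iv}D(v)$ contributes. Up to a nonzero constant independent of $i$, it is
$$\psi_i(v)=\frac{\cosh(M\beta_iv)}{\cosh v+\cos\frac\pi M}\quad(\lambda\text{ even}),\qquad 
\psi_i(v)=\frac{\sinh(M\beta_iv)\sinh\frac v2}{\cosh v+\cos\frac\pi M}\quad(\lambda\text{ odd}).$$
All poles of $\psi_i$ are simple and purely imaginary. At least one of the points $\pi\mathrm i(1\pm1/M)$ is a pole. Indeed, the numerator can vanish at both only if $2\beta_i\in\mathbb Z$, whereas $-\frac12<\beta_i<0$.

For an even function $\psi$ holomorphic at $0$, put
$$\widehat\psi(t)=\sum_{n\ge0}\frac{\psi^{(2n)}(0)}{n!}\Big(\frac t{2M}\Big)^n.$$
By Laplace's method, $t^{1/2}e^{\pi^2/(2Mt)}Y$ has, up to a nonzero constant, the asymptotic expansion
$$Z(t)=\sum_{i=1}^hC_i\,\widehat{\psi_i}(t),\qquad C_i=c_{r,i}\,q^{M\beta_i^2/2-\epsilon a_i}.$$
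Each $C_i$ is a convergent Laurent series in $t$. By (10) and the uniqueness of asymptotic expansions, it suffices to prove that $Z$ diverges.

**Step 3: the $C_i$ are linearly independent over $\mathbb C$.** They are nonzero because $r-1\le\lambda-2$. The order of $C_i$ at $q=0$ is
$$o_i-\Big[\big(\tfrac\lambda2-i\big)a_i+\sum_{l<i}a_l\Big]+\frac{M\beta_i^2}2,$$
where $o_i$ is the sum of the $r-1$ smallest $a_l$ with $l\ne i,\bar i$. Pass from $i$ to $i+1\le h$.

* In the sorted list defining $o_i$, the entry $a_{i+1}$ becomes $a_i$, and the later entry $1-a_{i+1}$ becomes $1-a_i$. So $o_{i+1}\le o_i$.
* The bracket increases by $(\frac\lambda2-i-1)(a_{i+1}-a_i)\ge0$.
* $\beta_{i+1}^2<\beta_i^2$.

So the orders strictly decrease, which proves independence.

**Step 4: divergence.** For a formal Laurent series $f=\sum f_nt^n$, let $\|f\|=\limsup(|f_n|/n!)^{1/n}$. Convergent series have $\|f\|=0$, and $\|f+g\|\le\max(\|f\|,\|g\|)$.

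If $C\neq0$ is convergent, then $\|Cf\|=\|f\|$. The inequality $\le$ follows from $(n-m)!\le n!/m!$, and the reverse follows by applying it to $1/C$. If the Taylor series of $\psi$ has radius of convergence $\rho$, then $\|\widehat\psi\|=2/(M\rho^2)$, since $\binom{2n}n^{1/n}\to4$.

Let $\rho$ be the least modulus of a pole of any $\psi_i$, and put $\psi_0(v)=1/(v^2+\rho^2)$. Then $\psi_i=m_i\psi_0+\widetilde\psi_i$, where the constants $m_i$ are not all zero and the $\widetilde\psi_i$ are holomorphic in a disc of radius greater than $\rho$. By Step 3, $\sum m_iC_i\ne0$. Therefore $\|Z\|=2/(M\rho^2)>0$, and $Z$ diverges. ∎

## 6. Proof of Theorem 3

We use Ingham's Tauberian theorem in the following form [BJM, Theorem 1.1]. Let $b_n\ge0$ be weakly increasing. Suppose that $\sum b_ne^{-nz}\sim Le^{A/z}$ as $z\to0$ in every sector $|\operatorname{Im}z|\le\Delta\operatorname{Re}z$, where $L,A>0$. Then
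$$b_n\sim \frac{LA^{1/4}}{2\sqrt\pi\,n^{3/4}}\,e^{2\sqrt{An}}.$$

Adding $2d$ to the largest part preserves $\mathcal P_r$. (For condition 4, note that $k\ge3$ when $j=0$.) Hence $B_r(n+2d)\ge B_r(n)$ for $n\ge1$.

We therefore estimate $\mathcal B_r=\Omega\Sigma$ from (8) at $\tau=m+\mathrm it/(2\pi)$, for $m\in\{0,\frac12,1,\dots,d-\frac12\}$, as $t\to0$ in a fixed sector. Since $|1+u_iq^n|\ge\big|1-|q|^{n+a_i}\big|\gg|t|$, we always have
$$\Sigma=O(|t|^{-\lambda-1}).\tag{11}$$
For $|\xi|=1$ and $a>0$, dominated convergence gives
$$t\log(\xi e^{-at};q)_\infty=-\sum_{l\ge1}\frac{t\,\xi^le^{-alt}}{l(1-q^l)}\longrightarrow
\begin{cases}-\mathrm{Li}_2(\xi),&q=e^{-t},\\[2pt]-\frac14\mathrm{Li}_2(\xi^2),&q=-e^{-t}.\end{cases}\tag{12}$$
Recall that $-\operatorname{Re}\mathrm{Li}_2(-e^{\mathrm i\theta})=\pi^2/12-\theta^2/4$ for $|\theta|\le\pi$. When (12) is applied to $\Omega$, the imaginary parts cancel between $i$ and $\bar i$.

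**Case $m\notin\mathbb Z$.** By (12), $t\log\Omega$ tends to a real limit that is at most $(\lambda+2)\pi^2/48$. This is less than $\Gamma$, because $(\lambda+2)/16>1/(2M)$. By (11), for some $\delta>0$,
$$\mathcal B_r=O\big(|e^{(\Gamma-\delta)/t}|\big).\tag{13}$$

**Case $m\in\mathbb Z$.** Write $u_i=e^{\mathrm i\theta_i-a_it}$ with $|\theta_i|\le\pi$. By (12),
$$t\log\Omega\to\Gamma+\frac{\pi^2}{2M}-\frac14\sum_i\theta_i^2.$$
If $\sum\theta_i^2>2\pi^2/M$, then (11) again gives (13).

Otherwise all $|\theta_i|<\pi$, so $\theta_{\bar i}=-\theta_i$. For odd $\lambda$ the middle angle then vanishes, so $m$ is even. Thus in all cases $m\lambda/2\in\mathbb Z$ and $|\theta_i|\le\pi/\sqrt M<\pi-\pi/M$. Consequently $e^{-Mt/8}\Sigma$ is the left side of Lemma 9 for
$$\phi(v)=e^{(\lambda/2-r)(t/2-v)}\,\frac{\sum_{s<r}e_se^{s(t/2-v)}}{E(e^{t/2-v})}.$$

On the strip of Lemma 9, the factors of the denominator are $1+e^{\mathrm i(\theta_i-\theta)}e^{-t(y+\beta_i)}$. They are uniformly bounded away from $0$, because $|\theta_i-\theta|$ is bounded away from $\pi$ and $t$ lies in a sector. So Lemma 9 gives
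$$\Sigma=O\big(|t^{-1/2}e^{-\pi^2/(2Mt)}|\big).$$
If $m\ne0$, the gcd hypothesis makes some $\theta_i$ nonzero, and (13) follows once more.

If $m=0$, then $\phi$ tends to $\phi_0(v)=\sum_{s<r}\binom\lambda se^{(r-s)v}\big/\big(2\cosh\frac v2\big)^\lambda$. Lemma 9 gives
$$\Sigma\sim\sqrt{\frac{2\pi}{Mt}}\;e^{-\frac{\pi^2}{2Mt}}\;\frac{\phi_0(\pi\mathrm i/M)-\phi_0(-\pi\mathrm i/M)}{\mathrm i}=L_r\sqrt{\frac{2\pi}t}\;e^{-\frac{\pi^2}{2Mt}}.$$
Here $L_r>0$ because $r\le k<M$. The inversion formulas for $\eta$ and $\vartheta$ give $\Omega\sim\sqrt{t/(2\pi)}\,e^{(\lambda+2)\pi^2/(12t)}$. Hence $\mathcal B_r\sim L_re^{\Gamma/t}$.

As $m$ varies, $q^{1/d}e^{t/d}$ runs through all $2d$-th roots of unity. By orthogonality, for each $1\le c\le2d$,
$$\sum_{n\ge0}B_r(2dn+c)e^{-2nt}\sim\frac{L_r}{2d}\,e^{\Gamma/t}$$
in every sector. Ingham's theorem, with $z=2t$ and $A=2\Gamma$, gives the stated asymptotic formula on each residue class modulo $2d$. ∎
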